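# Counting only implications: a reasonable time cost model for IMELL cut elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli proved that the total number of steps of his *good strategy* is a polynomial time cost model for cut elimination in intuitionistic multiplicative exponential linear logic (IMELL). He asked whether it is enough to count the multiplicative steps, or even only the ⊸-steps. We prove that it is. If the good strategy normalizes a proof t using k ⊸-steps, then a compressed form of the cut-free proof can be computed in time O((k+1)·|t|), however many other steps are taken. Compressed forms can be read at any position, and compared for equality, in deterministic polynomial time. In the untyped calculus we also prove the converse simulation of Turing machines, and that the good strategy is normalizing.

## 1. Known results and new results

The exponential substitution calculus (ESC) of Accattoli [1] is an untyped calculus whose typable terms are the sequent proofs of IMELL. Suppose that its good strategy takes t to a cut-free term in n steps, of which k are ⊸-steps. To my knowledge, the best previous results are the following.

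* Accattoli [1, §11] showed that the reduction can be implemented on a random access machine (RAM) in time polynomial in n and |t|.
* Accattoli and Sacerdoti Coen [2] improved this to a bound linear in both n and |t|.

Both results charge for exponential steps. In the λ-calculus this is unnecessary. Accattoli and Dal Lago [3] compute a compressed normal form in time polynomial in the size of the term and the number of leftmost β-steps, and compare compressed normal forms in polynomial time.

Whether the number of multiplicative steps, or of ⊸-steps, is likewise a polynomial cost model for the ESC is the main open question of [1, §14]. It is raised again in [2], which exhibits a family of terms with exponentially many exponential steps and no multiplicative step. The authors observe that this suggests a negative answer, and that the "useful sharing" technique of [3] cannot handle the family.

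We answer the question positively. A cut-free term s is determined, up to α-equivalence, by a word of integers code(s) of length Θ(|s|), defined in §3. We compress such words by *relocating programs*, which are straight-line programs with address parameters (§4).

**Theorem 1.** There is a RAM algorithm with the following property. Let t be an ESC term, typed or not. Suppose that some good reduction sequence leads from t to a cut-free term s and contains k ⊸-steps. Then, on input t alone, the algorithm outputs a relocating program for code(s) in time **O((k+1)·|t|)**.

The hypothesis holds for every IMELL proof. The RAM has unit-cost operations on words of O(log((k+1)|t|)) bits. The input is a syntax tree with |t| nodes and numbered variables.

The next theorem shows that the compressed output is an effective description of s.

**Theorem 2.** In deterministic polynomial time one can compute the length and the i-th letter of the word denoted by a relocating program, and decide whether two relocating programs denote the same word.

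Hence s can be printed explicitly in time |s|·poly(k,|t|). Moreover, whether two proofs have α-equivalent cut-free forms is decidable in time polynomial in their sizes and their numbers of good ⊸-steps.

**Theorem 3.** Let a Turing machine compute φ: Σ\* → Σ\* in time T. From w ∈ Σ\* one can build, in polynomial time, an untyped ESC term of size O(|w|+1) with the following property. Every maximal good sequence from it has O(T(|w|)+|w|+1) ⊸-steps and ends in a fixed linear-size encoding of φ(w).

Together, these theorems say that the number of good ⊸-steps is a reasonable time cost model in the sense of [3]. We also show that this number does not depend on the chosen good sequence, and that the good strategy is normalizing on untyped clash-free terms (Corollary 7). The latter answers another question of [1, §14].

**Compression is necessary.** Using the syntax of §2, put

  bᵢ = [eᵢ?f][eᵢ?g] !(f,g),  uⱼ = [!b₀→e₁] ⋯ [!bⱼ₋₁→eⱼ] [eⱼ?g] g.

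The term uⱼ is typable, has size O(j), and has k = 0. Its cut-free form is a chain of 2ʲ derelictions on e₀, followed by a tree that uses all 2ʲ bound variables. The procedures of [1, 2] therefore need time Ω(2ʲ), while ours needs O(j). Sharing equal subterms does not compress this result. An ordinary straight-line program cannot compress its code either, because the code has at least 2ʲ distinct letters.

**Method and credit.** We evaluate the body of each box once, at a symbolic output position, and obtain every later opening by relocating that result. The evaluator of §3 is a form of normalization by evaluation [4], and Lemma 4 is a context lemma in the style of [5]. Memoization is the idea behind call-by-need [6]; see [7] for its use in strong evaluation. Theorem 2 extends Plandowski's equality test for straight-line programs [8]. We keep his plan of refining and pruning a set of assertions, but replace the periodicity argument by linear algebra over rational functions.

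## 2. The calculus

We recall what we need from [1]. Variables x, y are of two kinds: multiplicative (m, m′) and exponential (e, f, g). Values and terms are

  v ::= x | λx.t | (t,u) | !t,

  t, s, u ::= v | [v→x]t | [m⅋x,y]t | [m⊳v,x]t | [e?x]t.

The values e and !t are exponential, and the others are multiplicative. The four brackets are the *left constructors*: cut, par, subtraction and dereliction. They bind x (and y) in t. In the last three, m or e is called the *subject*.

All ESC terms are assumed *proper*: a multiplicative variable occurs exactly once in its scope, and not under a ! inside that scope. Reduction preserves properness.

Every term is uniquely of the form L⟨v⟩, where L is a list of left constructors. For s = L⟨v⟩ we write

  [s⇒x]t := L⟨[v→x]t⟩,

with the binders of L renamed away from t.

Below, C is a context, and M is a context whose hole is not under a !. Neither captures the cut variable or the free variables of the cut value. The rules, closed under contexts, are:

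```
(axm1) [v→m] M⟨m⟩              →  M⟨v⟩             v multiplicative
(axm2) [m'→m] t                →  t{m'/m}
(⊗)    [(s,u)→m] M⟨[m⅋x,y]t⟩   →  M⟨[s⇒x][u⇒y]t⟩
(⊸)    [λy.s→m] M⟨[m⊳v,x]t⟩    →  M⟨[v→y][s⇒x]t⟩
(axe1) [v→e] C⟨e⟩              →  [v→e] C⟨v⟩       v exponential
(axe2) [f→e] C⟨[e?x]t⟩         →  [f→e] C⟨[f?x]t⟩
(!)    [!s→e] C⟨[e?x]t⟩        →  [!s→e] C⟨[s⇒x]t⟩
(w)    [v→e] t                 →  t                v exponential, e ∉ fv(t)
```

We use only decompositions in which the plugged expression is an actual subterm. The paper [1] also allows plugging L⟨v⟩ into the value of a cut or subtraction, which moves L outward. Such a decomposition describes the same step as the one that includes this cut or subtraction in the plugged term.

The *dominating variables* of a context are defined as follows.

* dv(⟨·⟩) = ∅.
* dv(!C) = dv((C,t)) = dv((t,C)) = dv([C→x]t) = dv(C).
* dv(λx.C) = dv([v→x]C) = dv(C) ∖ {x}.
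* dv([m⊳C,x]t) = {m} ∪ dv(C).
* Let J be a par, subtraction or dereliction. If J binds no variable of dv(C), then dv(JC) = dv(C). Otherwise, dv(JC) is obtained from dv(C) by removing the variables bound by J and adding the subject of J.

A context is *good* if its hole is not inside the value of a cut, and x ∉ dv(C) for each of its subcontexts [v→x]C.

The *position* of a step is the context of the occurrence on which the cut acts. For (w), it is the context of the cut. In particular, a ⊸-step under a context C has position C⟨[λy.s→m]M⟩. A step is *good* if its position is good.

A *clash* is a cut whose value and variable have different kinds, or a cut of a pair against a subtraction, or of an abstraction against a par. A term is *clash-free* if neither it nor any of its reducts contains a clash.

We use three results of [1].

* **Local termination** (§8). There is no infinite reduction sequence without ⊸-steps.
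* **Fullness** (§§7, 11). A clash-free term that is not cut-free has a good step.
* **Typed terms** (§§7, 13) are clash-free and strongly normalizing.

The last two show that every IMELL proof satisfies the hypothesis of Theorem 1.

## 3. An evaluator that counts good ⊸-steps

### Codes

Fix distinct negative integers for the tags λ, !, ⊗, ?, ⅋, ⊳, for the two kinds of variables, and for the free variables. Let κ(x) be the tag of the kind of x. The word code(s) of a cut-free term is its prefix notation:

```
λx.t     ↦ λ κ(x) t          [e?x]t   ↦ ? e κ(x) t
!t       ↦ ! t               [m⅋x,y]t ↦ ⅋ m κ(x) κ(y) t
(t,u)    ↦ ⊗ t u             [m⊳v,x]t ↦ ⊳ m v κ(x) t
```

An occurrence of a free variable is written as its negative integer. An occurrence of a bound variable x is written as the position, counted from 0, of the letter κ(x) of its binder. Two cut-free terms have the same code exactly when they are α-equivalent.

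### The reference evaluator

We extend the syntax in three ways. Integers, called *names*, are values. Any value may be a subject. There is a new term constructor ✓t. Extended terms need not be proper or respect kinds, so substitution of values for variables is always defined. We regard the inclusion of values into terms as a term constructor.

The evaluator acts on closed extended terms and keeps a current output position. It uses three operations:

* `out` prints letters and advances the position;
* `new(x)` prints κ(x) and returns the position of that letter;
* `tick` increments a counter that is never read.

Below, a is a name, and nf(t) abbreviates quote(eval(t)).

```
eval(v)            = return v
eval(✓t)           = tick; eval(t)
eval([v→x]t)       = eval(t{v/x})
eval([!s?x]t)      = w := eval(s); eval(t{w/x})
eval([(s,u)⅋x,y]t) = w := eval(s); w' := eval(u); eval(t{w/x,w'/y})
eval([λy.s⊳v,x]t)  = tick; w := eval(s{v/y}); eval(t{w/x})
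eval([a?x]t)       = out(?,a); w := new(x); eval(t{w/x})
eval([a⅋x,y]t)     = out(⅋,a); w := new(x); w' := new(y); eval(t{w/x,w'/y})
eval([a⊳v,x]t)     = out(⊳,a); quote(v); w := new(x); eval(t{w/x})

quote(a)           = out(a)
quote(λx.s)        = out(λ); w := new(x); nf(s{w/x})
quote(!s)          = out(!); nf(s)
quote((s,u))       = out(⊗); nf(s); nf(u)
```

A run *succeeds* if it terminates without meeting a missing case. The *run of an ESC term* t is nf(t), started at position 0, with the free variables replaced by their negative integers. If it succeeds, K(t) denotes its number of ticks.

For a cut-free term s, every variable is replaced by a name. So the run of s succeeds, prints code(s), and has no ticks.

### Invariance under reduction

Write r ≃ r′ if the following holds for every context C with a term hole, every closing substitution θ, and every starting position: either neither of nf(C⟨r⟩θ) and nf(C⟨r′⟩θ) succeeds, or both succeed with the same word and the same number of ticks. This is a congruence on terms.

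**Lemma 4.** Let r, r′ be terms. Suppose that, for every closing θ and starting position, either neither of eval(rθ) and eval(r′θ) succeeds, or both succeed with the same word, ticks and returned value. Then r ≃ r′. The same holds if ticks are ignored throughout.

*Proof.* Let ∼ be the least relation, on terms and on values, such that:

1. ∼ is closed under all constructors, and in particular x ∼ x and a ∼ a;
2. rθ ∼ r′θ′ whenever θ and θ′ assign ∼-related values to each variable of fv(r) ∪ fv(r′).

By induction on derivations, ∼ is closed under substitution of related values. Only rule 1 relates values. Hence related closed values have the same outer constructor, and related names are equal.

We claim that if eval or quote succeeds on a closed argument, then it succeeds from the same position on any closed argument related to it, with the same word and ticks and a related result. We use induction on the number of calls in the successful run.

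Suppose first that the last rule relating the arguments is rule 1. Then the same clause applies on both sides. Its successive subcalls have related arguments, so the induction hypothesis applies to each in turn.

Otherwise, the arguments are rθ and r′θ′. We may assume that θ and θ′ are closed, by substituting a name for any remaining variable. Since r has an outer term constructor, rθ ∼ rθ′ has a derivation ending in rule 1. The previous case takes us from rθ to rθ′, and the hypothesis takes us from rθ′ to r′θ′. This proves the claim.

Finally, C⟨r⟩θ ∼ C⟨r′⟩θ, and the roles of r and r′ are symmetric. ∎

By induction on the left constructors of s, evaluating a closed term [s⇒x]t amounts to `w := eval(s); eval(t{w/x})`. Lemma 4 therefore gives:

```
(E1) [v→x]t        ≃  t{v/x}
(E2) [!s?x]t       ≃  [s⇒x]t
(E3) [(s,u)⅋x,y]t  ≃  [s⇒x][u⇒y]t
(E4) [λy.s⊳v,x]t   ≃  ✓[v→y][s⇒x]t
```

The next lemma says that a good position is evaluated exactly once.

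**Lemma 5.** Let G be a good context with a term hole. Let θ be a closing substitution that maps dv(G) to names. Then nf(G⟨✓u⟩θ) succeeds if and only if nf(G⟨u⟩θ) does. In that case it prints the same word and has exactly one more tick.

*Proof.* We use induction on G. The empty context is immediate.

*G is λx.G′, !G′, (G′,t) or (t,G′).* Then quote calls nf exactly once on the part containing the hole. In the first case, x is replaced by a name. The induction hypothesis applies to this call, and the rest of the two runs is identical.

*G is [m⊳G′,x]t.* Then m ∈ dv(G), so θ(m) is a name. The value containing the hole is therefore quoted once and not used otherwise. On values, quote coincides with nf. Since dv(G′) ⊆ dv(G), the induction hypothesis applies.

*G is JG′ for a left constructor J.* The two runs coincide while they process J. If this succeeds, they continue with nf(G′⟨✓u⟩θ′) and nf(G′⟨u⟩θ′), where θ′ extends θ to the variables bound by J. It suffices to check that θ′ maps dv(G′) to names. If J is a cut, its variable is not in dv(G′), because G is good. If J is not a cut and binds a variable of dv(G′), then its subject is in dv(G) and is mapped to a name. Its bound variables then receive names from `new`. ∎

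**Proposition 6.** Let t → t′. The run of t succeeds if and only if the run of t′ does, and then they print the same word. In that case:

* K(t) = K(t′) if the step is not a ⊸-step;
* K(t) = K(t′) + 1 if the step is a good ⊸-step.

*Proof.* For (axm1), (axm2) and (w), the two sides are equivalent by (E1), using linearity for (axm1). For (axe1) and (axe2), applying (E1) to both sides gives the same term. For (⊗), use (E1), linearity and (E3). For (!), two uses of (E1) give

  [!s→e]C⟨[e?x]u⟩ ≃ [!s→e]C⟨[!s?x]u⟩,

and (E2) concludes.

Now consider a ⊸-step with position G = C⟨[λy.s→m]M⟩. Write t = G⟨[m⊳v,x]u⟩ and r = [v→y][s⇒x]u, so that t′ = C⟨M⟨r⟩⟩. Two uses of (E1), followed by (E4), give t ≃ G⟨✓r⟩. Since m does not occur in M⟨r⟩, (E1) gives t′ ≃ G⟨r⟩.

By Lemma 4 with ticks ignored, ✓ affects neither success nor output. If G is good, Lemma 5 shows that it adds exactly one tick. ∎

**Corollary 7.**

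1. If a good sequence with k ⊸-steps leads from t to a cut-free term s, then the run of t succeeds, prints code(s), and K(t) = k. In particular, k does not depend on the sequence.
2. If t is clash-free and its run succeeds, then every maximal good sequence from t is finite and ends in a cut-free term.
3. If a clash-free term reduces to a cut-free term s by any steps, then every maximal good sequence from it ends in s.

*Proof.* Part 1 follows from Proposition 6, going backwards from s.

For part 2, a good sequence from t has at most K(t) ⊸-steps. It is therefore finite, by local termination. If it is maximal, its last term is cut-free, by fullness.

For part 3, Proposition 6 shows that the run succeeds and prints code(s). Now apply parts 2 and 1. ∎

## 4. Relocating programs

Let p range over *parameters*. A *valuation* ν assigns an integer to each parameter. A *relocating program* is a directed acyclic graph with nodes of three sorts, where c is an integer constant:

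```
addresses    a ::= c  | p+|W|   | a[σ]
words        W ::= ε  | ⟨a⟩     | W·W' | W[σ]
relocations  σ ::= id | σ{p:=a} | σ[σ']
```

At a valuation ν, these nodes denote an integer, a word of integers, and a valuation, respectively.

* The nodes c, ε and W·W′ have their usual meanings. The node ⟨a⟩ denotes the one-letter word a(ν), and id(ν) = ν.
* (p+|W|)(ν) = ν(p) + |W|. Here |W| is the length of W(ν), which does not depend on ν.
* (σ{p:=a})(ν) is the valuation σ(ν) with its p-entry replaced by a(ν).
* For a node Z of any sort, (Z[σ])(ν) = Z(σ(ν)).

A program has a distinguished word node and denotes the value of that node at the zero valuation. Creating a node takes constant time, since no length or address is evaluated.

## 5. Proof of Theorem 1

### The machine

Fix the input t and rename its binders apart. In this section, subterms and values of t are always understood as occurrences.

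A *table* ρ is an array of size O(|t|). It has an entry ρ(x) for each variable of t. It also has *slots* (Eval, r) and (Print, v), for the subterms r and values v of t. A slot is *empty*, *busy* or *filled*, and is initially empty.

A *machine value* is either an address or a *closure* (v,ρ,σ). In a closure, v is a value of t that is not a variable, ρ is a pointer to a table, and σ is a relocation. We put

* (v,ρ,σ)[τ] := (v,ρ,σ[τ]);
* val(x,ρ) := ρ(x);
* val(v,ρ) := (v,ρ,id) if v is not a variable.

The machine has two registers, a parameter p and a word node W. We write `here` for the address p+|W| built from their current contents. The operation `Out(a)` sets W := W·⟨a⟩. The operation `New(x)` saves `here`, performs `Out(κ(x))`, and returns the saved address.

For a value, **Eval(v,ρ)** returns val(v,ρ). For a left constructor J, **Eval(Ju,ρ)** performs the action below and then returns Eval(u,ρ). It aborts if no line applies.

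```
J         ρ(subject)      action
[v→x]                     ρ(x) := val(v,ρ)
[e?x]     (!s,ρ',σ)       ρ(x) := Memo(Eval,s,ρ',σ)
[m⅋x,y]   ((s,s'),ρ',σ)   ρ(x) := Memo(Eval,s,ρ',σ);
                          ρ(y) := Memo(Eval,s',ρ',σ)
[m⊳v,x]   (λy.s,ρ',σ)     allocate a new table ρ";
                          ρ"(z) := ρ'(z)[σ] for each z ∈ fv(λy.s);
                          ρ"(y) := val(v,ρ);
                          ρ(x) := Eval(s,ρ")
[e?x]     address a       Out(?,a); ρ(x) := New(x)
[m⅋x,y]   address a       Out(⅋,a); ρ(x) := New(x); ρ(y) := New(y)
[m⊳v,x]   address a       Out(⊳,a); Quote(val(v,ρ)); ρ(x) := New(x)
```

The other procedures are as follows.

```
Quote(a)         = Out(a)
Quote((v,ρ,σ))   = Memo(Print,v,ρ,σ)

Print(λx.s,ρ)    = Out(λ); ρ(x) := New(x); Quote(Eval(s,ρ))
Print(!s,ρ)      = Out(!); Quote(Memo(Eval,s,ρ,id))
Print((s,s'),ρ)  = Out(⊗); Quote(Memo(Eval,s,ρ,id));
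                           Quote(Memo(Eval,s',ρ,id))

Memo(F,r,ρ,σ):
  if slot (F,r) of ρ is busy: abort
  if it is empty:
      mark it busy; save the registers
      p := a fresh parameter; W := ε
      V := F(r,ρ)
      fill the slot with (p,W,V); restore the registers
  let (p',W',V') be the content of the slot
  τ := σ{p' := here}
  W := W·(W'[τ])
  return V'[τ]
```

When F is Print, there is no returned value and that component is ignored.

The algorithm creates a table ρ₀ that maps the free variables of t to their negative integers. Starting with a fresh p and W = ε, it runs Quote(Eval(t,ρ₀)) and outputs W.

### Cost per table

The *root* of ρ₀ is t. The root of a table allocated for an application of λy.s is s.

**Lemma 8.** In any run, each call Eval(r,ρ) or Print(r,ρ) occurs at most once, and each entry ρ(x) is written at most once. When such a call occurs, or a closure (r,ρ,σ) is formed, the entries of ρ at fv(r) have already been written. A run that uses N tables takes time O(N·|t|).

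*Proof.* An induction along the run shows that, for all these calls and closures, r lies within the root of ρ and the entries at fv(r) have been written. Indeed, each clause writes the variables bound at a constructor before it passes under that constructor. Allocation writes all free variables of the new root.

Uniqueness of calls follows by induction on the depth of r in the root of ρ.

* The root is evaluated in ρ only when ρ is created.
* Calls of Print, and calls of Eval on a box body or a pair component, are guarded by a slot.
* The continuation of a left constructor is evaluated in ρ only by the call of Eval on that constructor with ρ.
* The body of an abstraction within the root is evaluated in ρ only by the call of Print on that abstraction with ρ. Applications use new tables.

If x is bound within the root, then ρ(x) is written only by the unique call at its binder. Otherwise it is written only when ρ is created.

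Thus there are O(|t|) calls of Eval and Print per table. Apart from nested calls of Eval and Print, and apart from allocations, each does a constant amount of work. An allocation, including the computation of fv(λy.s), takes time O(|t|). ∎

### Correctness

At a valuation ν, a machine value denotes a closed extended value:

  ⟦a⟧ν = a(ν),  ⟦(v,ρ,σ)⟧ν = ⟦v,ρ⟧(σ(ν)).

Here ⟦r,ρ⟧ν is r with each free variable z replaced by ⟦ρ(z)⟧ν. By Lemma 8, this is well defined by induction on the time at which entries are written, and it does not change later in the run. We use three facts.

**(F1)** ⟦V[τ]⟧ν = ⟦V⟧(τ(ν)). This is immediate from the definitions.

**(F2)** If p is created after the entries of ρ at fv(r) are written, then ⟦r,ρ⟧ν does not depend on ν(p). Indeed, none of the nodes involved mentions p. Such addresses ignore ν(p), and such relocations send valuations that agree outside p to valuations that agree outside p.

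**(F3)** Changing ν changes only the integers at the leaves of ⟦r,ρ⟧ν. The reference evaluator never branches on these integers or on the output position. So its success, its number of ticks and its number of calls depend neither on ν nor on the starting position.

A machine call issued when `here` is h has a *counterpart at ν*. This is the following reference call, started at position h(ν):

```
Eval(r,ρ)           eval(⟦r,ρ⟧ν)
Print(r,ρ)          quote(⟦r,ρ⟧ν)
Quote(V)            quote(⟦V⟧ν)
Memo(Eval,r,ρ,σ)    eval(⟦r,ρ⟧(σ(ν)))
Memo(Print,r,ρ,σ)   quote(⟦r,ρ⟧(σ(ν)))
```

The *rank* of a call is the total number of eval and quote calls in the run of its counterpart, or ∞ if that run does not succeed. By (F3), the rank does not depend on ν or h. The rank of the slot (F,r) of ρ is the rank of F(r,ρ).

A filled slot (F,r) of ρ with content (p′,W′,V′) is *correct* if the following holds for every ν. The reference procedure corresponding to F, run on ⟦r,ρ⟧ν from position ν(p′), prints W′(ν) and returns ⟦V′⟧ν.

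**Lemma 9.** Consider a call of finite rank R, issued when all filled slots are correct. For a call of Eval or Print, assume that all busy slots have rank at least R. For a call of Memo or Quote, assume that they have rank greater than R. Then:

1. the call returns, leaves the same slots busy, and leaves all filled slots correct;
2. for every ν, the word it appends to W and the value it returns denote at ν the word and value produced by its counterpart at ν;
3. it allocates at most as many tables as its counterpart has ticks.

*Proof.* We use induction on R. For each R, we treat Eval and Print first, then Memo, then Quote.

*Eval and Print.* Compare the machine clause with the corresponding reference clause. A subject denotes a name exactly when it is an address. Otherwise it denotes a value with the outer constructor of its closure. Hence the matching machine clause applies.

The operations Out and New denote out and new. Writing V into ρ(x) denotes the substitution of ⟦V⟧ν for x. In the application clause, (F1) shows that ⟦s,ρ″⟧ν is the body of ⟦(λy.s,ρ′,σ)⟧ν with ⟦v,ρ⟧ν substituted for y.

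It follows, one subcall after another, that the counterparts of the machine's subcalls are exactly the subcalls of the reference clause. They have rank less than R, and therefore less than the rank of every busy slot. The induction hypothesis applies to each of them. The machine clause itself allocates a table exactly when the reference clause ticks. This proves 1–3.

*Memo(F,r,ρ,σ).* By (F3), its slot has rank R, so the slot is not busy.

If the slot is empty, it becomes busy, and all busy slots then have rank at least R. The case just proved applies to F(r,ρ). This call starts with W = ε, so it fills the slot correctly. It also respects the bound in part 3, by (F3). If the slot was already filled, no table is allocated.

In both cases the slot now has a correct content (p′,W′,V′). Fix ν and let ν′ = τ(ν). The valuation ν′ agrees with σ(ν) outside p′, and ν′(p′) = h(ν). By (F2),

  ⟦r,ρ⟧ν′ = ⟦r,ρ⟧(σ(ν)).

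Correctness of the slot at ν′ therefore says that the counterpart at ν prints W′(ν′) and returns ⟦V′⟧ν′. These are the denotations at ν of W′[τ] and V′[τ], as required.

*Quote.* The claim is immediate for an address. For a closure, it is the Memo case. ∎

*Proof of Theorem 1.* By Corollary 7, the run of t succeeds, prints code(s), and has k ticks. Apply Lemma 9 to the two top-level calls, for which no slot is busy. The machine halts, its output denotes code(s) at the zero valuation, and it uses at most k+1 tables. By Lemma 8, it takes time O((k+1)·|t|). ∎

## 6. Proof of Theorem 2

Let S bound the total bit size of the given programs.

### Length and random access

All lengths |W| are at most 2^S and can be computed bottom-up.

Every address, and every coordinate of every relocation, is a function of the form ν ↦ c or ν ↦ ν(p)+c. The constants introduced by the nodes c and p+|W| have absolute value at most 2^S. Every other node at most doubles the largest absolute value. So all these functions have O(S)-bit constants and can be computed in polynomial time.

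To find the i-th letter, descend from the root while maintaining a valuation, initially zero. At a concatenation, use the lengths to choose a child. At W[σ], apply σ to the valuation. At ⟨a⟩, evaluate a. There are at most S steps, and all numbers have O(S) bits.

For the equality test, give valuations an extra coordinate that is always 1. Add dummy coordinates so that their dimension d = O(S) is a power of two. Then **each letter of each word node is a linear function of the valuation in ℤᵈ**.

### A selection lemma

We need a small spanning subset of a family of vectors over the field ℚ(z) of rational functions. Their degrees may be exponentially large, so we avoid computing with the polynomials themselves.

**Lemma 10.** Consider finitely many vectors

  rᵢ = (z^{aᵢ} αᵢ, −z^{bᵢ} βᵢ) ∈ ℚ(z)^{2d},

where αᵢ, βᵢ ∈ ℤᵈ and aᵢ, bᵢ ∈ ℕ are given in binary. In deterministic polynomial time one can select at most 4d²(d²+1) of them that span all of them over ℚ(z).

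*Proof.* Put γᵢ = (αᵢ,βᵢ) ∈ ℚ^{2d}. Partition the indices into *classes* according to the value of cᵢ = aᵢ − bᵢ. Perform d²+1 rounds of the following procedure.

1. Among the remaining indices, choose a set B whose vectors γᵢ form a basis of the ℚ-span of all remaining γᵢ.
2. For each class that meets B, select a subset of the class whose vectors γᵢ form a basis of the ℚ-span of the γᵢ in that class. Then remove the whole class.

Each round removes at most 2d classes and selects at most 2d indices from each. Only linear algebra over ℚ is used.

Within a class, rᵢ = z^{bᵢ}(z^c αᵢ, −βᵢ) with c fixed. Hence every removed vector is in the ℚ(z)-span of the selected ones.

Let (u,v) ∈ ℚ(z)ᵈ × ℚ(z)ᵈ be orthogonal to the selected vectors. It suffices to show that (u,v) is orthogonal to every rᵢ. For each removed index we already have

  z^{cᵢ} (αᵢ·u) = βᵢ·v.  (∗)

The degree of a nonzero rational function is the degree of its numerator minus that of its denominator. Rational functions of pairwise distinct degrees are linearly independent over ℚ. The ℚ-space {α·u : α ∈ ℚᵈ} has dimension at most d, so its nonzero elements have at most d distinct degrees. The same holds for v.

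Consequently, if the two sides of (∗) are nonzero, then cᵢ = deg(βᵢ·v) − deg(αᵢ·u) belongs to a fixed set of at most d² integers.

Different rounds remove different classes. So in one of the d²+1 rounds, every removed index satisfies

  αᵢ·u = 0 and βᵢ·v = 0.

These conditions are ℚ-linear in γᵢ, and they hold on the set B of that round. They therefore hold for every index remaining at the start of that round. In particular, (u,v) is orthogonal to every vector that is never removed. ∎

### The equality test

Let w and w′ be the two words. We may assume that they have the same positive length. Let ℓ₀ be the least power of two that is at least this length. Append 2ℓ₀ zeros to both words. This takes O(S) further nodes, by repeated doubling, and we enlarge S accordingly.

Call a pair (I,ℓ), with I ⊆ ℕ, *sufficient* if:

* i + 2ℓ ≤ 2ℓ₀ for all i ∈ I; and
* whenever w and w′ agree on every interval [i, i+ℓ) with i ∈ I, they are equal.

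The pair ({0},ℓ₀) is sufficient.

**Lemma 11.** Let (I,ℓ) be sufficient, where ℓ ≥ 4d is a power of two. In time polynomial in S and |I|, one can compute a sufficient pair (I′,ℓ/2) with |I′| ≤ |I| + O(S²d⁶).

*Proof.* Put δ = ℓ/(4d).

*Locating the intervals.* Fix i ∈ I. Descend in the program for w, as for random access, for as long as the interval [i, i+2ℓ) lies within a single child. The descent ends at a concatenation node X = X′·X″ such that the interval meets both children. Let αᵢ ∈ ℤᵈ be the valuation at that point. The offset within X at which the interval starts can be written uniquely as

  |X′| − 2ℓ + qδ + aᵢ,  with 0 ≤ q < 8d and 0 ≤ aᵢ < δ.

For n ∈ ℤ, let A(n) ∈ ℤᵈ be the coefficient vector of the letter of X at offset |X′| − 2ℓ + qδ + n. Put A(n) = 0 if there is no such letter. The sequence A depends on i only through (X,q), and

  w[i+n] = αᵢ·A(n+aᵢ)  for 0 ≤ n < 2ℓ.

Doing the same for w′ gives Y, q′, βᵢ, bᵢ and a sequence A′. Call (X,q,Y,q′) the *type* of i. There are at most (8dS)² types. The sequences A and A′ are used only in the analysis.

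*The new set.* For each type, apply Lemma 10 to the vectors rᵢ = (z^{aᵢ}αᵢ, −z^{bᵢ}βᵢ) of the indices of that type. Put

  I′ = I ∪ { j+ℓ/2, j+ℓ : j is selected }.

The bounds on size and time follow. The first condition of sufficiency is also preserved, because (j+ℓ) + 2(ℓ/2) = j+2ℓ.

*Sufficiency.* Assume that w and w′ agree on [i, i+ℓ/2) for all i ∈ I′. Fix a type. For each index i of that type, define

  Eᵢ(n) = αᵢ·A(n+aᵢ) − βᵢ·A′(n+bᵢ)  for n ∈ ℤ.

For 0 ≤ n < 2ℓ, this equals w[i+n] − w′[i+n]. By assumption, every Eᵢ vanishes on [0, ℓ/2), and Eⱼ vanishes on [0, 3ℓ/2) for every selected j. We must show that every Eᵢ vanishes on [0,ℓ).

Choose a ℚ(z)-basis among the selected vectors. It has at most 2d elements, and the entries of all our vectors are polynomials of degree less than δ. Cramer's rule, applied to a nonzero maximal minor of this basis, gives

  P·rᵢ = Σⱼ Qⱼ·rⱼ.

Here j ranges over the basis, P ≠ 0, and P and the Qⱼ are polynomials of degree at most 2dδ = ℓ/2. If the basis is empty, take P = 1.

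Let z act on sequences by the shift (zE)(n) = E(n+1). Then Eᵢ is the scalar product of rᵢ with the tuple of sequences (A,A′). Therefore

  P·Eᵢ = Σⱼ Qⱼ·Eⱼ.

For 0 ≤ n < ℓ, the right side at n involves only values of the Eⱼ on [0, 3ℓ/2). So P·Eᵢ vanishes on [0,ℓ).

Suppose that Eᵢ does not vanish on [0,ℓ), and let n be its first nonzero position there. Let D = deg P, and let P_D be the leading coefficient of P. Then n ≥ ℓ/2 ≥ D. By minimality of n,

  (P·Eᵢ)(n−D) = P_D·Eᵢ(n) ≠ 0,

which is a contradiction.

Thus w and w′ agree on [i, i+ℓ) for all i ∈ I. Since (I,ℓ) is sufficient, w = w′. ∎

*Proof of Theorem 2.* Length and random access were treated above. For equality, start from ({0},ℓ₀) and apply Lemma 11 until ℓ < 4d. There are O(S) rounds, so I always has O(S³d⁶) elements. Then compare the remaining intervals letter by letter, using random access. A mismatch shows that w ≠ w′. If there is none, sufficiency gives w = w′. ∎

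## 7. Proof of Theorem 3

The deterministic λ-calculus has terms N ::= U | N U and values U ::= x | λx.N, with weak head reduction.

Dal Lago and Accattoli [9] prove the following. If a Turing machine computes φ in time T, then there is a closed term N of this calculus such that N ⌜w⌝ reduces to ⌜φ(w)⌝ in O(T(|w|)+|w|+1) steps. Here ⌜·⌝ is the Scott encoding over Σ = {c₁,…,c_h}:

  ⌜ε⌝ = λx₁…λx_h.λy.y,  ⌜cᵢw⌝ = λx₁…λx_h.λy. xᵢ ⌜w⌝.

We use the call-by-value translation, with an exponential variable eₓ for each x:

  x\* = eₓ,  (λx.N)\* = !λeₓ.N\*,  (N U)\* = [N\*⇒f][f?m][m⊳U\*,g] g.

It produces proper terms of linear size and commutes with substitution of values.

*Translated terms are clash-free.* They satisfy the following conditions.

* There are no pairs or pars.
* The value and the variable of each cut have the same kind.
* Derelictions bind multiplicative variables, and box bodies end in multiplicative values.
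* Abstractions bind exponential variables, and their bodies end in exponential values.
* Subtractions have exponential arguments and bind exponential variables.

Each rewriting rule preserves these conditions. Variables are replaced by values of their own kind, rule (!) creates a multiplicative cut, and rule (⊸) creates two exponential cuts. The conditions exclude clashes.

*Ticks count β-steps.* Suppose that a closed term reduces to a value U′ in n steps. We claim that eval, applied to its translation, prints nothing and returns U′\* with n ticks. We use induction on n.

The claim is immediate for values. A reduction of N U first takes N to some λx.N′, then performs one β-step, and then reduces N′{U/x}. Correspondingly, eval((N U)\*) first evaluates N\* to !λeₓ.N′\*. It then opens this box, ticks once, and evaluates (N′{U/x})\*. The induction hypothesis applies to both evaluations.

*The output.* The only cuts in ⌜w⌝\* occur in subterms of the form [eₓ→f][f?m]u. Steps (axe2) and (w) remove them. This gives a cut-free term enc(w) of size O(|w|+1), from which w can be read off. By Proposition 6, quote(⌜w⌝\*), started at position 0, prints code(enc(w)) without ticking.

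Hence the run of (N ⌜w⌝)\* succeeds, prints code(enc(φ(w))), and has O(T(|w|)+|w|+1) ticks. By parts 2 and 1 of Corollary 7, every maximal good sequence from this term ends in enc(φ(w)) and has exactly that many ⊸-steps. ∎
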